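\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate{label={\normalfont(\roman*)},ref={(\roman*)}}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
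\newcommand{\cX}{\mathcal{X}}
\newcommand{\bb}{\mathbf}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\set}[2]{\left\{ #1 \ \middle| \ #2 \right\}}
\newcommand{\braif}[1]{\left\llbracket #1 \right\rrbracket}
\newcommand{\freq}{\operatorname{freq}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title[Growth rates of bracket words]{Growth rates of bracket words: a characterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bracket words are the codings of finitely-valued generalised polynomial sequences. We ask how fast the number of occurrences of a letter in such a word can grow. Among non-decreasing functions $f$ with $f(N)/N$ non-increasing, we characterise those which are, up to constant factors, the counting function or the discrepancy of a bracket word.

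Below $N^{1-c}$ there is no obstruction. In particular $N^\lambda$ for every real $\lambda\in(0,1)$, $\log^c N$ for every real $c>0$, and $e^{\sqrt{\log N}}$ all occur, which answers a question of Adamczewski and Konieczny. Close to linear growth there is an obstruction: the density of a letter can change only within a bounded number of short ranges of scales. This excludes $N/\log N$, and more generally every regularly varying function of index $1$ which is $o(N)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A generalised polynomial is a sequence given by a finite formula which combines the variable $n$ and real constants by means of sums, products and integer parts, for instance
\[
g(n)=\ip{\sqrt5\, n\ip{\sqrt2\, n}}-\sqrt3\, n^2 .
\]
Such a sequence can be finitely-valued and yet aperiodic. For irrational $\alpha\in(0,1)$ the formula $\ip{\alpha(n+1)}-\ip{\alpha n}$ yields a Sturmian word, and there is a formula equal to $1$ at the Fibonacci numbers and to $0$ elsewhere \cite{BK18}. Adamczewski and Konieczny \cite{AK} introduced the name \emph{bracket words} for codings of these sequences, and proved that their subword complexity is at most polynomial.

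By a theorem of Bergelson and Leibman \cite{BL}, each letter $x$ of a bracket word $\bb a=(a_n)_{n=0}^\infty$ has a frequency $\freq(\bb a,x)$. Many of the interesting examples are sparse, and about those the frequency says nothing. The natural finer invariants are the \emph{counting function} and the \emph{discrepancy},
\begin{align*}
\pi(\bb a,x;N)&=\abs{\set{0\le n<N}{a_n=x}},\\
\Delta(\bb a;N)&=\max_{x}\abs{\pi(\bb a,x;N)-N\freq(\bb a,x)}.
\end{align*}
Let us call $f\colon\NN\to[1,\infty)$ a \emph{growth rate} if $\pi(\bb a,x;N)=\Theta(f(N))$ for some bracket word $\bb a$ and some letter $x$. For automatic words, the possible behaviours of the counting function have been understood since the work of Cobham \cite{Cobham}. The purpose of this paper is to solve the corresponding problem for bracket words.

The previous results are in \cite[Sec.~8]{AK}. Every non-decreasing $f$ with $f(2N)\le f(N)+O(1)$ is a growth rate; this rests on the fact that all sets of Fibonacci numbers give bracket words \cite{BK23}. Metric Diophantine approximation provides the rates $N^\lambda\log^cN$ with rational $\lambda\in[0,1)$ and $c\in\NN_0$. The ratio $\pi(\bb a,x;N)/N$ can tend to $0$ arbitrarily slowly, but the construction does not control its order of magnitude. The only restriction found there concerns formulae with algebraic coefficients, for which frequency zero forces a bound $O(N^{1-c})$. In \cite[Question 8.15]{AK} it is asked whether
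\begin{equation}\label{eq:three}
N^\lambda\ \ (\lambda\in(0,1)\setminus\QQ),\qquad \log^cN\ \ (c\in(1,\infty)\setminus\NN),\qquad e^{\sqrt{\log N}}
\end{equation}
are growth rates, and \cite[Ex.~8.13]{AK} leaves the case of $N/\log\log\log N$ undecided.

We say that $f$ is \emph{quasi-concave} if $f$ is non-decreasing and $f(N)/N$ is non-increasing. Such a function is either $\Theta(N)$, and then it is the growth rate of a constant word, or it is $o(N)$. In the latter case we normalise $f(1)=1$ and record how long the density $f(N)/N$ stays at each order of magnitude:
\begin{equation}\label{eq:nu}
\nu_k=\abs{\set{\ell\in\NN_0}{2^{-k}\le f(2^\ell)/2^\ell<2^{-k+1}}},\qquad k\in\NN_0.
\end{equation}
Our main result is the following characterisation.

\begin{alphatheorem}\label{thm:A}
Let $f$ be quasi-concave with $f(1)=1$ and $f(N)=o(N)$. The following are equivalent.
\begin{enumerate}
\item\label{it:A1} There are a bracket word $\bb a$ and a letter $x$ with $\pi(\bb a,x;N)=\Theta(f(N))$.
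\item\label{it:A2} There is a bracket word $\bb a$ with $\Delta(\bb a;N)=\Theta(f(N))$.
\item\label{it:A3} There is $d\in\NN$ such that, for every $k\in\NN$, the sum of $\nu_1,\dots,\nu_k$ with the $d$ largest terms left out is at most $dk$.
\end{enumerate}
\end{alphatheorem}

Informally, the density has to decay like a power of $N$, except for pauses. A pause may be arbitrarily long, but when the density has reached $2^{-k}$, only boundedly many of the earlier pauses may be long compared with $k$.

The two directions come from two results which do not assume quasi-concavity. The first says that, once a power of $N$ is saved, monotonicity is the only constraint.

\begin{alphatheorem}\label{thm:B}
Let $f\colon\NN\to[1,\infty)$ be non-decreasing, with $f(N)=O(N^{1-c})$ for some $c>0$. Then there is a bracket word $\bb a$ over $\{0,1\}$ such that
\[
\tfrac12 f(N)<\pi(\bb a,1;N)<2f(N)
\]
for all sufficiently large powers of two $N$. In particular, if $f(2N)=O(f(N))$ then $f$ is a growth rate.
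\end{alphatheorem}

The second is a restriction satisfied by all bracket words, whatever their coefficients. Its point is that the constant $C$ does not depend on the accuracy $1/Q$.

\begin{alphatheorem}\label{thm:C}
Let $\bb a$ be a bracket word, and let $\rho(N)$ be either $\pi(\bb a,x;N)/N$ for a letter $x$, or $\Delta(\bb a;N)/N$. There is a constant $C\in\NN$ with the following property. If $Q\ge2$ and $N_i\le N_i'$ $(1\le i\le r)$ are positive integers such that
\[
\abs{\rho(N_i)-\rho(N_i')}>1/Q\quad(1\le i\le r),\qquad N_{i+1}\ge Q^CN_i'\quad(1\le i<r),
\]
then $r\le C$.
\end{alphatheorem}

For regularly varying functions, the outcome is a simple dichotomy.

\begin{alphacorollary}\label{cor:D}
Let $f\colon\NN\to[1,\infty)$ be non-decreasing, with $f(2N)/f(N)\to2^\lambda$ for some $\lambda\in\RR$. Then $f$ is a growth rate if and only if $\lambda<1$ or $f(N)=\Theta(N)$.
\end{alphacorollary}

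Thus all the functions in \eqref{eq:three} are growth rates, while $N/\log\log\log N$ is not. Corollary \ref{cor:D} also shows that many sets of arithmetic interest fail to give bracket words for no other reason than their size (Example \ref{ex:neg}).

Let us comment on the methods. In the proof of Theorem \ref{thm:B}, each integer $n$ with $a_n=1$ carries a certificate in its lowest binary digits, and the formula merely checks the certificate against some tables. The tables change from one range of $n$ to the next. We show that a single formula can change its constants in this way, at the cost of passing to an arithmetic progression in each range. Storing data in the digits of a real number is the idea behind \cite[Thm.~C]{BK18} and \cite{BK23}, and two well approximable numbers are used in alternation in \cite[Prop.~8.12]{AK}. Describing the digits of a number by polynomial equations is standard in work on Hilbert's tenth problem \cite{Mat}, and we compress the tables by the two-level method familiar from succinct data structures \cite{Jacobson}.

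Theorem \ref{thm:C} relies on the representation theorem of \cite{BL} and on the quantitative equidistribution theory of Green and Tao \cite{GT1,GT2}, which we apply at several scales at once. Since the indicator function of a letter is discontinuous on the nilmanifold, its average can change even when the distribution of the orbit does not. A separate argument is needed to locate the scales where this happens.

\subsection*{Organisation of the paper}
Section \ref{sec:def} fixes the terminology, and Section \ref{sec:ex} illustrates the results with examples. In Section \ref{sec:closure} we introduce uniform families of sets and establish their closure properties. Theorems \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:B} and \ref{sec:C} respectively; these two sections are independent of each other. In Section \ref{sec:A} we deduce Theorem \ref{thm:A} and Corollary \ref{cor:D}, and indicate what remains open. The material on nilmanifolds is collected in Appendix \ref{app:nil}.

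\section{Definitions and notation}\label{sec:def}

\subsection{Generalised polynomials and bracket words}
The \emph{GP maps} form the smallest class of real-valued maps which contains the real polynomials and is closed under sums, products and $g\mapsto\ip{g}$. A word $\bb a$ over a finite alphabet is a \emph{bracket word} if $a_n=c(g(n))$ for a finitely-valued GP map $g\colon\NN_0\to\RR$ and some map $c$. A \emph{GP set} is the zero set of a GP map on $\NN_0$. We use the following facts from \cite[Sec.~5--6]{AK}.
\begin{itemize}
\item A word is a bracket word if and only if the set of positions of each letter is a GP set. In particular, $E$ is a GP set if and only if $\bb 1_E$ is a bracket word.
\item GP sets are closed under Boolean operations and finite modifications.
\item If $g$ is a GP map on $\NN_0$, then so is $n\mapsto\braif{g(n)>0}$. For unbounded $g$ this goes back to \cite[Lem.~B.3]{Kon}.
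\end{itemize}

\subsection{Other notation}
We write $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and $[N]=\{0,\dots,N-1\}$. The symbol $\braif{\varphi}$ stands for $1$ if $\varphi$ holds and for $0$ otherwise. For $x\in\RR$ we let $\{x\}$ be the fractional part and $\norm{x}$ the distance to $\ZZ$; both are GP maps of $x$. The notation $\Theta(\cdot)$ refers to all sufficiently large $N$. The \emph{height} of a reduced fraction $p/q$ is $\max(|p|,|q|)$.

\section{Examples}\label{sec:ex}

\begin{example}
By Theorem \ref{thm:B}, the function $N^\lambda\log^cN$ is a growth rate for all real $\lambda\in(0,1)$ and $c\in\RR$, and so are $\log^cN$ for $c>0$ and $\exp(\log^cN)$ for $c\in(0,1)$. No regularity is needed. For example, given $0\le\alpha\le\beta<1$, one can arrange that $\log\pi(\bb a,1;N)/\log N$ has lower limit $\alpha$ and upper limit $\beta$.
\end{example}

\begin{example}\label{ex:neg}
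By Corollary \ref{cor:D}, no GP set has counting function
\[
\Theta\left(N(\log\log N)^b/\log^aN\right),\qquad a>0,\ b\in\RR.
\]
This applies to the sums of two squares, to the products of exactly $k$ primes, and to every set of primes of positive lower relative density. The set of all primes was treated in \cite[Sec.~11]{AK} using the orthogonality of the M\"obius function to nilsequences. Here, the only information about primes that we need is Chebyshev's estimate.
\end{example}

\begin{example}
Every sequence $(\nu_k)_{k\ge1}$ of positive integers arises from some quasi-concave $f$ via \eqref{eq:nu}. Put $k_j=2^{2^j}$, let $\nu_{k_j}=k_j^4=k_{j+2}$, and let $\nu_k=1$ for all other $k$. For $k_j\le k<k_{j+1}$, the sum of $\nu_1,\dots,\nu_k$ is at least $k^2$, but it is at most $3k$ once the two largest terms are left out. Hence there is a growth rate $f$ with
\[
Ne^{-O(\sqrt{\log N})}\le f(N)=o(N),
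\]
although $Ne^{-\sqrt{\log N}}$ is not a growth rate.
\end{example}

\section{Uniform families and their closure properties}\label{sec:closure}

\subsection{Formulae with parameters}
By a \emph{formula} with $d$ parameters we mean a map $g\colon\RR^d\times\RR\to\RR$ built from the coordinates and real constants using sums, products, the integer part and the test $x\mapsto\braif{x>0}$. For each fixed $\theta\in\RR^d$, the sequence $n\mapsto g(\theta,n)$ is a GP map on $\NN_0$.

\begin{definition}
A family $\cF$ of subsets of $\NN$ is \emph{uniform} if there are a $\{0,1\}$-valued formula $g$ and an exponent $C\in\NN$ such that each $A\in\cF$ has a \emph{code} $\theta_A\in[0,1]^d$, meaning that
\[
g(\theta,n)=1_A(n)\qquad\text{whenever } n\in\NN \text{ and }\norm{\theta-\theta_A}_\infty\le(2n)^{-C}.
\]
\end{definition}

Each member of a uniform family is a GP set. Allowing an error in $\theta$ will let one formula supply the parameters for another.

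\begin{lemma}\label{lem:basic}
Let $\cF$ and $\cF'$ be uniform families. Each of the following families is uniform:
\begin{enumerate}
\item\label{it:bool} $\cF\cup\cF'$, and the sets $A\cup A'$, $A\cap A'$, $A\setminus A'$ with $A\in\cF$, $A'\in\cF'$;
\item\label{it:half} the half-lines $\set{n\in\NN}{n\ge T}$ with $T\in\NN$, and any finite family of finite sets;
\item\label{it:dil} the sets $\set{n\in\NN}{\ip{n/T}\in A}$ with $A\in\cF$ and $T\in\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{it:bool}, concatenate the codes. In the case of $\cF\cup\cF'$, add one parameter, equal to $0$ or $1$, and compare it with $1/2$.

For \ref{it:half}, note that $n\ge T$ if and only if $(n+\frac12)/T>1$. The two sides of this inequality differ by at least $1/(4n)$, as one sees by treating $T\le2n$ and $T>2n$ separately. So $1/T$ is a code, with exponent $4$. Finite sets are Boolean combinations of half-lines.

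For \ref{it:dil}, first reject $n<T$ using \ref{it:half}. For $n\ge T$, the number $(n+\frac12)/T$ has integer part $m=\ip{n/T}$ and is at distance at least $1/(2n)$ from $\ZZ$. Thus $m$ can be computed exactly from an approximation to $1/T$. Since $1\le m\le n$, the code of $A$ is known accurately enough to evaluate $1_A(m)$.
\end{proof}

A formula cannot divide, and its parameters are bounded. Nevertheless it can handle large integer constants, provided that they are at most polynomial in $n$.

\begin{lemma}\label{lem:poly}
Fix $c>0$ and a Boolean combination $\Phi$ of inequalities $p\ge0$, where $p$ is a polynomial in $2r$ variables with integer coefficients. Then the sets
\[
\set{n\ge T_0}{\Phi\left(U_1,\dots,U_r,\ip{n/T_1},\dots,\ip{n/T_r}\right)},
\]
where $T_0,\dots,T_r\in\NN$, $U_1,\dots,U_r\in\NN_0$ and $T_i,U_i\le T_0^{1/c}$ for $1\le i\le r$, form a uniform family.
\end{lemma}

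\begin{proof}
Let $R$ be the largest of the $T_i$ and $U_i$ with $i\ge1$. The code consists of $1/T_0$, $1/R$, and the numbers $1/T_i$ and $U_i/R$. By Lemma \ref{lem:basic} we may restrict to $n\ge T_0$, so that $R\le n^{1/c}$. As in the previous proof, the integers $m_i=\ip{n/T_i}$ can then be computed exactly.

Let $p$ be one of the polynomials, of degree at most $D$. We have $p(U,m)\ge0$ if and only if $R^{-D}(p(U,m)+\frac12)$ is positive. This quantity is a fixed polynomial in $1/R$, the $U_i/R$ and the $m_i$, and its absolute value is at least $\frac12n^{-D/c}$. Perturbing the code by $(2n)^{-C}$ changes it by $O(n^D(2n)^{-C})$, which does not affect the sign if $C$ is large enough.
\end{proof}

As a special case, using also Lemma \ref{lem:basic}, we obtain a uniform family consisting of the progressions
\begin{equation}\label{eq:prog}
\set{n\in\NN}{T\le n<T',\ q\mid n},\qquad q,T,T'\in\NN,\ q\le T.
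\end{equation}

\subsection{Changing the parameters}
We now combine infinitely many members of a uniform family into a single set. The first step is to make a linear expression take prescribed values on a sequence of progressions. If $s$ is the last index of a finite sequence $(u_s)$, we put $u_{s+1}=\infty$.

\begin{lemma}\label{lem:read}
Let $1=u_0<u_1<\cdots$ be a finite or infinite sequence of powers of two, and let $\tau_s\in\RR$. Then there are $\xi,\gamma\in[0,1)$ and odd integers $p_s$ such that, for all $s$ and all $n\in\NN$,
\begin{equation}\label{eq:read}
\norm{n\xi+\gamma-\tau_s-\frac{(n-u_s)p_s}{u_s^2}}\le\frac{4n}{u_{s+1}}.
\end{equation}
\end{lemma}

\begin{proof}
We construct $\xi_s=p_s/u_s^2$ and $\gamma_s\equiv\tau_s-p_s/u_s\pmod1$ inductively, starting with $p_0=1$ and $\gamma_0=\tau_0$. Let $s\ge1$. The interval $[u_s^2\xi_{s-1},\,u_s^2\xi_{s-1}+u_s)$ contains a representative of each odd residue class modulo $u_s$. Hence it contains an odd integer $p_s$ with $\norm{\tau_s-p_s/u_s-\gamma_{s-1}}\le1/u_s$. We can then arrange that
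\[
|\xi_s-\xi_{s-1}|\le1/u_s,\qquad|\gamma_s-\gamma_{s-1}|\le1/u_s.
\]
The limits (or last terms) $\xi,\gamma$ differ from $\xi_s,\gamma_s$ by at most $2/u_{s+1}$. Since $n\xi_s+\gamma_s\equiv\tau_s+(n-u_s)p_s/u_s^2\pmod1$, we obtain \eqref{eq:read}. Finally, reduce $\xi$ and $\gamma$ modulo $1$.
\end{proof}

For $A\subseteq\NN$ and $e\in\NN_0$, put
\[
A^{(e)}=\set{n\in\NN}{n\equiv2^e\!\!\pmod{4^e},\ \ip{n/4^e}\in A}.
\]
Thus $A^{(0)}=A$, and $A^{(e)}=4^eA+2^e$ for $e\ge1$. A \emph{piece} over a family $\cF$ is a triple $(A,e,\lambda)$ with $A\in\cF\cup\{\emptyset\}$, $e\in\NN_0$ and $\lambda\in\NN$, such that $\lambda>e$ and $A^{(e)}\subseteq[1,2^\lambda]$.

\begin{lemma}\label{lem:glue}
Let $\cF$ be uniform. There is $D\in\NN$ for which the following family is uniform: all sets $\bigcup_{s\ge1}A_s^{(e_s)}$, where $(A_s,e_s,\lambda_s)_{s\ge1}$ is a finite or infinite sequence of pieces over $\cF$ with $e_1\ge D$ and $e_{s+1}\ge D\lambda_s$.
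\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}, the sets $\set{n}{\ip{n/4^e}\in A}$ with $A\in\cF\cup\{\emptyset\}$ and $e\in\NN_0$ form a uniform family. Let $g$ be its formula, with $d$ parameters and exponent $C$. Put
\[
B=C+5,\qquad C'=3B+3,\qquad D=2C'.
\]
Add the piece $(A_0,e_0,\lambda_0)=(\emptyset,0,1)$ to the given sequence. Let $u_s=2^{e_s}$, and let $\theta_s$ be the code of $\set{n}{\ip{n/u_s^2}\in A_s}$. Note that $u_{s+1}\ge(2u_s)^D$ for all $s\ge0$.

Apply Lemma \ref{lem:read} with $\tau_s=0$ to obtain $(\xi_0,\gamma_0)$, and with $\tau_s=\frac14+\frac12\theta_{s,i}$ to obtain $(\xi_i,\gamma_i)$ for $1\le i\le d$. These $2d+2$ numbers will be the code of the union. The new formula accepts $n$ if and only if
\begin{equation}\label{eq:accept}
(2n)^{3B}\norm{n\xi_0+\gamma_0}<1\quad\text{and}\quad g(\vartheta,n)=1,\qquad\text{where }\vartheta_i=2\{n\xi_i+\gamma_i\}-\tfrac12.
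\end{equation}

Fix $n$, and let $s$ be the index with $u_s\le(2n)^B<u_{s+1}$. If the code is perturbed by at most $(2n)^{-C'}$, then \eqref{eq:read} remains true with the right-hand side replaced by
\[
\epsilon=4n/u_{s+1}+(2n)^{1-C'}.
\]

Suppose first that $n\not\equiv u_s\pmod{u_s^2}$. We have $4n/u_{s+1}\le2u_{s+1}^{-1/2}\le\frac14u_s^{-2}$ and $(2n)^{1-C'}\le\frac14u_s^{-2}$. Since $p_s$ is odd,
\[
\norm{n\xi_0+\gamma_0}\ge u_s^{-2}-\epsilon\ge\tfrac12(2n)^{-2B}\ge(2n)^{-3B},
\]
and $n$ is rejected.

Suppose next that $n\equiv u_s\pmod{u_s^2}$. We have $\epsilon\le(2n)^{3-B}=(2n)^{-C-2}\le\frac18$. As the targets $\frac14+\frac12\theta_{s,i}$ lie in $[\frac14,\frac34]$, it follows that $\norm{\vartheta-\theta_s}_\infty\le2\epsilon\le(2n)^{-C}$. So the second condition in \eqref{eq:accept} holds if and only if $n\in A_s^{(e_s)}$. In particular, all accepted integers belong to the union.

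Conversely, let $n\in A_t^{(e_t)}$ for some $t$. Then $u_t\le n\le2^{\lambda_t}$, so $u_{t+1}\ge2^{D\lambda_t}\ge(2n)^{C'}$. Hence $s=t$ and $\epsilon\le3(2n)^{1-C'}<(2n)^{-3B}$. Thus both conditions in \eqref{eq:accept} hold.
\end{proof}

One may think of a piece as occupying the binary digits of the code in positions between $e$ and $D\lambda$. Several codes used side by side can accommodate a bounded overlap between these intervals.

\begin{proposition}\label{prop:glue}
Let $\cF$ be uniform and let $\omega\colon\NN\to\NN$. Consider all finite or countable collections $(A_s,e_s,\lambda_s)_s$ of pieces over $\cF$ such that
\begin{equation}\label{eq:overlap}
\abs{\set{s}{e_s\le x\le D\lambda_s}}\le\omega(D)\qquad\text{for all }x,D\in\NN.
\end{equation}
The corresponding sets $\bigcup_sA_s^{(e_s)}$ form a uniform family.
\end{proposition}

\begin{proof}
Take $D$ from Lemma \ref{lem:glue}. By \eqref{eq:overlap} with $x=D$, at most $\omega(D)$ pieces have $e_s<D$. The sets $A^{(e)}$ with $A\in\cF$ and $e<D$ form a uniform family by Lemma \ref{lem:basic}, because a congruence with a fixed modulus is a formula without parameters.

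List the other pieces in order of non-decreasing $e_s$, and colour them greedily so that pieces of the same colour have disjoint intervals $[e_s,D\lambda_s]$. An earlier interval which meets $[e_s,D\lambda_s]$ contains $e_s$, so $\omega(D)$ colours suffice. Lemma \ref{lem:glue} applies to each colour. We have written our set as a union of at most $2\omega(D)$ members of fixed uniform families, and Lemma \ref{lem:basic} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:B}: prescribing the counting function}\label{sec:B}

\subsection{Outline of the proof}
To obtain the growth rate $N^\lambda$, we would like to select about $2^{\lambda\ell}$ integers from each block $[2^\ell,2^{\ell+1})$. We do not try to compute $2^\ell$ and $2^{\ip{\lambda\ell}}$ from $n$. Instead, we require the lowest digits of $n$ to spell out these two numbers, suitably rescaled, along with a certificate that they are a correct pair. The certificate is unique, so it does not disturb the count. It also fits into a small proportion of the digits of $n$, and this is where the saving $N^{-c}$ is used.

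For $\ell\le K$, the certificate is checked against constants with $O(K)$ binary digits, as Lemma \ref{lem:poly} permits. Writing down all the correct pairs would take about $K\log K$ digits, so the list has to be compressed. Proposition \ref{prop:glue} then combines the ranges corresponding to $K=2,4,8,\dots$.

\subsection{Profiles}
\begin{definition}
A \emph{profile} is a set $P$ of pairs $(\ell,t)\in\NN\times\NN_0$ with $t\le\ell$, which is the graph of a strictly increasing function on a subset of $\NN$. A set $A\subseteq\NN$ \emph{realises} $P$ if $A\cap[2^\ell,2^{\ell+1})$ has exactly $2^t$ elements for each $(\ell,t)\in P$, and $A$ has no other elements. A class of profiles is \emph{uniformly realisable} if some uniform family contains a realisation of each of them.
\end{definition}

If a profile is partitioned into subsets, then the union of realisations of the parts realises the whole. Moreover, if $A$ realises $P$ and $e,b\in\NN_0$, then
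\begin{equation}\label{eq:shift}
A^{(e)}\text{ realises }P+(2e,0),\qquad\set{n}{\ip{n/2^b}\in A}\text{ realises }P+(b,b).
\end{equation}

\subsection{Certificates}
Below, a \emph{system} is a finite set of polynomial equations and inequalities with integer coefficients, in some unknowns and some constants, all ranging over $\NN_0$.

\begin{proposition}\label{prop:cert}
There are $L_0\in\NN$ and a system $\Psi$, with unknowns $w_1,\dots,w_h$, having the following property. Let $L\ge L_0$ and let $P_0\subseteq[L]^2$ be the graph of a strictly increasing function on a non-empty set. Then the constants of $\Psi$ can be given values below $2^{12L}$ so that all solutions lie in $[2^{12L}]^h$, and $w\mapsto(w_1,w_2)$ is a bijection from the set of solutions onto $\set{(2^a,2^b)}{(a,b)\in P_0}$.
\end{proposition}

\begin{proof}
We first explain how to consult a table. Let $W\ge4$ be a power of two, and let $R=(x^{(0)},\dots,x^{(J-1)})$ be a non-empty list of distinct elements of $[W]^k$. Put $U_i=\sum_sx_i^{(s)}W^s$. Consider the following system in $x_1,\dots,x_k$ and auxiliary unknowns $Z,Z',Z'',Y_i,Y_i'$, with constants $W$, $W^{J-1}$ and $U_i$:
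\begin{equation}\label{eq:table}
\begin{gathered}
ZZ'=W^{J-1},\qquad Z=1+(W-1)Z'',\\
U_i=(Y_iW+x_i)Z+Y_i',\qquad x_i<W,\qquad Y_i'<Z\qquad(1\le i\le k).
\end{gathered}
\end{equation}
A power of two is congruent to $1$ modulo $W-1$ only if it is a power of $W$. So the first line says that $Z=W^s$ for some $s\in[J]$, and the second line then says that $x=x^{(s)}$. Therefore \eqref{eq:table} is solvable if and only if $x$ appears in $R$, and in that case the auxiliary unknowns are uniquely determined. All constants and unknowns are at most $W^J$. We abbreviate \eqref{eq:table} to ``$x\in R$'' and call $Z$ the \emph{pointer}.

Now put
\[
v=\ip{\tfrac14\log_2L},\qquad V=2^v,\qquad W=V^5,\qquad I=\lceil L/v\rceil.
\]
For large $L$ we have $v\ge1$, $W>L$ and $vV^2\le2I$. Cover $[L]^2$ by the cells $[vi,vi+v)\times[vj,vj+v)$ with $i,j\in[I]$. Both $i$ and $j$ are non-decreasing along $P_0$, so $P_0$ meets at most $2I$ cells. We use three lists.
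\begin{itemize}
\item $R_0=(0,1,\dots,I-1)$. The pointer of an entry $i$ is $W^i$.
\item $R_1$ has one entry $(i,j,\alpha,\beta)$ for each cell meeting $P_0$. Here $\alpha=\sum2^{a-vi}$ and $\beta=\sum2^{b-vj}$, where $(a,b)$ runs over the points of $P_0$ in that cell.
\item $R_2$ consists of all $(\alpha,\beta,x,y)$ with $\alpha,\beta\in[V]$ such that, for some $k$, the numbers $x$ and $y$ are the $k$-th smallest powers of two in the binary expansions of $\alpha$ and $\beta$ respectively.
\end{itemize}
Each list has length at most $2I$, and $W^{2I}\le2^{10(L+v)}<2^{12L}$. Let $\Psi$ be the system
\begin{gather*}
(i,j,\alpha,\beta)\in R_1,\qquad(\alpha,\beta,x,y)\in R_2,\qquad i\in R_0,\qquad j\in R_0,\\
w_1^5=x^5Z_1,\qquad w_2^5=y^5Z_2,
\end{gather*}
where $Z_1$ and $Z_2$ are the pointers of $i$ and $j$ in $R_0$. The last two equations say that $w_1=xV^i$ and $w_2=yV^j$. Within a cell, $P_0$ pairs the $k$-th smallest first coordinate with the $k$-th smallest second coordinate. Hence the pairs $(w_1,w_2)$ which occur are exactly the $(2^a,2^b)$ with $(a,b)\in P_0$. Such a pair determines $i,j,x,y$, hence $\alpha,\beta$, and hence all the auxiliary unknowns.
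\end{proof}

\subsection{Combining the ingredients}
\begin{proposition}\label{prop:window}
Let $c\in(0,1]$. Consider the profiles $P$ for which there exists $K\in\NN$ such that $\ell\le K$ and $\ell-t\ge cK$ for all $(\ell,t)\in P$. This class is uniformly realisable.
\end{proposition}

\begin{proof}
Let $h$ and $L_0$ be as in Proposition \ref{prop:cert}, and put $L=\ip{cK/(12h)}$. There are only finitely many profiles with $L<L_0$, so we may assume that $L\ge L_0$. Then $[K+1]^2$ is covered by $O_c(1)$ disjoint squares of side $L$. By Lemma \ref{lem:basic}\ref{it:bool}, it is enough to treat the case $P=(\ell_0,t_0)+P_0$ with $\ell_0,t_0\in[K+1]$ and $\emptyset\ne P_0\subseteq[L]^2$.

Put $B=2^{12L}$, so that $B^h\le2^{cK}$, and write $n\in\NN$ as
\[
n=B^hm+\sum_{i=1}^hw_iB^{i-1},\qquad m=\ip{n/B^h},\quad w_i=\ip{n/B^{i-1}}-B\ip{n/B^i}.
\]
Let $A$ be the set of $n\ge2^{\lceil cK\rceil}$ such that $w$ solves the system $\Psi$ for $P_0$ and
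\begin{equation}\label{eq:count}
2^{\ell_0}w_1\le B^hm<2^{\ell_0}w_1+2^{t_0}B^hw_2.
\end{equation}
All the constants involved are at most $2^K$. By Lemma \ref{lem:poly}, these sets $A$ form a uniform family.

Each $(\ell,t)\in P$ corresponds to exactly one solution $w$, for which \eqref{eq:count} reads $2^\ell\le B^hm<2^\ell+2^tB^h$. Since $2^tB^h\le2^\ell$, and all these numbers are powers of two, there are exactly $2^t$ admissible values of $m$, and the resulting $n$ lie in $[2^\ell,2^{\ell+1})$. They automatically satisfy $n\ge2^{\lceil cK\rceil}$. Thus $A$ realises $P$.
\end{proof}

\begin{proposition}\label{prop:power}
Let $c\in(0,1]$. The class of profiles $P$ such that $\ell-t\ge c\ell$ for all $(\ell,t)\in P$ is uniformly realisable.
\end{proposition}

\begin{proof}
For $j\in\NN_0$, let $P_j$ be the part of $P$ with $2^j\le\ell<2^{j+1}$, and put $e_j=\ip{c2^{j-2}}$ and $\lambda_j=2^{j+1}$. The profile $P_j-(2e_j,0)$ satisfies the hypothesis of Proposition \ref{prop:window} with $K=2^{j+1}$ and with $c/4$ in place of $c$. Let $A_j$ be its realisation. By \eqref{eq:shift}, the set $\bigcup_jA_j^{(e_j)}$ realises $P$, and $(A_j,e_j,\lambda_j)$ is a piece.

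If $x\in\NN$ and $e_j\le x\le D\lambda_j$, then $x/(2D)\le2^j\le8x/c$. The number of such $j$ is bounded in terms of $D$ and $c$, so Proposition \ref{prop:glue} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume that $c\le1$. Put $t(\ell)=\ip{\log_2f(2^{\ell+1})}$, and choose $\ell_0\in\NN$ so that $t(\ell)\le(1-c/2)\ell$ for $\ell\ge\ell_0$. Let $P$ consist of $(\ell_0,t(\ell_0))$ and all pairs $(\ell,t(\ell))$ with $\ell>\ell_0$ and $t(\ell)>t(\ell-1)$. By Proposition \ref{prop:power}, $P$ is realised by a GP set $A$. Let $\bb a=\bb 1_A$.

For $\ell\ge\ell_0$, the number $\pi(\bb a,1;2^{\ell+1})$ is a sum of distinct powers of two, the largest of which is $2^{t(\ell)}$. It therefore lies in $[2^{t(\ell)},2^{t(\ell)+1})$, which gives the required bounds. The last assertion follows by monotonicity.
\end{proof}

\section{Proof of Theorem \ref{thm:C}: fluctuations of the density}\label{sec:C}

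Since $\abs{\Delta(\bb a;N)/N-\Delta(\bb a;N')/N'}$ is at most the largest of the numbers $\abs{\pi(\bb a,x;N)/N-\pi(\bb a,x;N')/N'}$, the statement about the discrepancy follows from the one about letters, by adding up the constants. So we fix a GP set $E$ and put $\rho(N)=|E\cap[N]|/N$. We use the notation of Appendix \ref{app:nil}. In particular,
\[
E=\set{n\in\NN_0}{g(n)\in\Omega\Gamma},
\]
where $g$ is a polynomial sequence in a nilpotent Lie group $G$ of dimension $m$, and $\Omega\subseteq G$ is bounded and semialgebraic. Throughout this section, implicit constants depend only on these data.

\subsection{Outline of the proof}
The density can change for two reasons. The first is that the orbit spreads out over a larger subnilmanifold, and this can happen at most $m$ times. The second is visible in the set $\set{n}{\{n\alpha\}^2<\{n\beta\}}$ with $\beta\ll\alpha\ll\sqrt\beta\ll1$. Its density drops near $n=\beta/\alpha^2$, although at that time the orbit has not yet left a small neighbourhood of the origin.

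Changes of the second kind occur when two terms of a polynomial in $n$ have comparable size. There are many such polynomials, since each residue class to a certain modulus has its own. However, all their coefficients are values of a single linear form at rational points of small height. This forces the changes to cluster in boundedly many ranges.

\subsection{Auxiliary results}
\begin{lemma}\label{lem:scales}
Let $\theta\in\RR^D$ and $H\ge2$. Let $X$ be the set of vectors in $\QQ^D$ whose entries have height at most $H$. Then the non-zero numbers $|\theta\cdot k|$ with $k\in X$ lie in a union of at most $D$ intervals of the form $[\sigma,H^{O_D(1)}\sigma]$ with $\sigma>0$.
\end{lemma}

\begin{proof}
Choose $k_1,\dots,k_D\in X$ successively, so that $k_i$ minimises $\sigma_i=|\theta\cdot k_i|$ among the elements of $X$ outside the span of $k_1,\dots,k_{i-1}$. Then $\sigma_1\le\dots\le\sigma_D$. Given a non-zero $k\in X$, let $i$ be the least index such that $k$ lies in the span of $k_1,\dots,k_i$. By minimality, $|\theta\cdot k|\ge\sigma_i$. By Cramer's rule, $k=\sum_{j\le i}c_jk_j$ with $|c_j|\le H^{O_D(1)}$, so $|\theta\cdot k|\le H^{O_D(1)}\sigma_i$.
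\end{proof}

For a real polynomial $p$, let $\norm{p}$ denote the largest absolute value of a coefficient. We will use the following form of the Remez inequality \cite{BG}: if $p\ne0$ has $m'$ variables and degree at most $D\ge1$, then
\begin{equation}\label{eq:remez}
\vol\set{y\in[0,1]^{m'}}{|p(y)|\le\eta\norm{p}}=O_{m',D}(\eta^{1/D}),\qquad\eta>0.
\end{equation}

\begin{proposition}\label{prop:steady}
There are constants $A_1,A\in\NN$ with the following property. To each $(M,N_0)$-factorisation of $g$ one can associate a set $\cT\subseteq(0,\infty)$, which is a union of $O(1)$ intervals of the form $[T,M^{O(1)}T]$, such that
\[
|\rho(N)-\rho(N')|\le1/M
\]
whenever $M^{2A_1}\le N\le N'\le N_0$, the factorisation is $M^{-A}$-equidistributed at both scales $N$ and $N'$, and the interval $[M^{-2A_1}N,M^{A_1}N']$ is disjoint from $\cT$.
\end{proposition}

\begin{proof}
Let $g=\e g'\gamma$ be the factorisation, and let $q$, $m'$, $\phi_j$ and $y(n)$ be as in Lemma \ref{lem:cubes}. For $1\le n\le N_0$ with $n\equiv j\pmod q$, we have $n\in E$ if and only if
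\[
\e(n)\phi_j(y(n))\lambda\in\Omega\qquad\text{for some }\lambda\in\Gamma.
\]
The coordinates of $\e(n)$ and $\phi_j(y(n))$ are at most $M^{O(1)}$ in absolute value, and $\Omega$ is bounded. So only those $\lambda$ with coordinates at most $M^{O(1)}$ can occur. Fix finitely many polynomials $F$ whose signs determine membership in $\Omega$, and let $\cP$ be the set of all polynomials
\[
p(n,y)=F\bigl(\psi(\e(n)\phi_j(y)\lambda)\bigr)=\sum_ap_a(y)n^a
\]
with $j\in[q]$ and with $\lambda$ in this range. Then $|\cP|\le M^{O(1)}$, and the degrees are bounded. Whether $n\in E$ is determined by $n\bmod q$ and the signs of the numbers $p(n,y(n))$, $p\in\cP$.

We now define $\cT$. For $z\in G$, the expression $F(\psi(\e(n)z))$ is a polynomial of bounded degree in $n$ and $\psi(z)$. Collect its coefficients, for all $F$, into one vector $\theta$ of length $O(1)$. The coordinates of $\phi_j(y)\lambda$ are polynomials in $y$ of bounded degree, with rational coefficients of height $M^{O(1)}$. Hence every coefficient of every $p\in\cP$ has the form $\theta\cdot k$, where the entries of $k$ are rationals of height $M^{O(1)}$. By Lemma \ref{lem:scales}, the non-zero norms $\norm{p_a}$ lie in $O(1)$ intervals of the form $[\sigma,M^{O(1)}\sigma]$. It follows that all the numbers
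\begin{equation}\label{eq:cross}
\left(\norm{p_a}/\norm{p_b}\right)^{1/(b-a)},\qquad p\in\cP,\quad a\ne b,\quad p_a,p_b\ne0,
\end{equation}
lie in a set $\cT$ of the required form.

Let $A_1$ be a large constant, to be fixed below. Put $\eta=M^{-A_1}$ and take $A$ from Lemma \ref{lem:cubes}. Let $N,N'$ be as in the statement, and put $J=[\eta N,N']$. For each non-zero $p\in\cP$, choose $a=a(p)$ maximising $\norm{p_a}N^a$. If $b\ne a$ and $p_b\ne0$, then
\[
\frac{\norm{p_b}n^b}{\norm{p_a}n^a}=(n/T)^{b-a},
\]
where $T\in\cT$ is the number \eqref{eq:cross}. This ratio is at most $1$ when $n=N$. So if $b>a$, then $T\ge N$, and hence $T>N'/\eta$. If $b<a$, then $T\le N$, and hence $T<\eta^2N$. In both cases the ratio is at most $\eta$ throughout $J$. Consequently, for a constant $C_1$,
\begin{equation}\label{eq:dominant}
\abs{n^{-a}p(n,y)-p_a(y)}\le C_1\eta\norm{p_a},\qquad n\in J,\quad y\in[0,1]^{m'}.
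\end{equation}

Partition $[0,1)^{m'}$ into cubes of side $\eta$. Call a cube \emph{bad} if, for some non-zero $p\in\cP$ and for $a=a(p)$, it contains a point where $|p_a(y)|\le C_1\eta\norm{p_a}$. In that case $|p_a|=O(\eta\norm{p_a})$ on the whole cube. By \eqref{eq:remez}, the bad cubes have total volume at most $M^{O(1)}\eta^c$, for a constant $c\in(0,1]$.

If a cube $K$ is not bad, then \eqref{eq:dominant} shows that each $p\in\cP$ has constant sign on $J\times K$. So for each $j\in[q]$, the integers $n\in J$ with $n\equiv j\pmod q$ and $y(n)\in K$ either all lie in $E$ or all lie outside $E$. Assign the pair $(j,K)$ to a first or a second class accordingly (to the first, if there are no such $n$). Let $\alpha$ and $\alpha'$ be the sums of $\vol(K)/q$ over the two classes. Then
\[
\alpha+\alpha'\ge1-M^{O(1)}\eta^c.
\]
For $N^*\in\{N,N'\}$, Lemma \ref{lem:cubes} gives
\[
\rho(N^*)\ge\alpha-O(\eta),\qquad1-\rho(N^*)\ge\alpha'-O(\eta),
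\]
since the integers below $\eta N$ and the endpoint $n=N^*$ contribute $O(\eta)$. Thus $|\rho(N)-\rho(N')|\le M^{O(1)}\eta^c$. The implicit constant does not depend on $A_1$, so this is at most $1/M$ when $A_1$ is large enough.
\end{proof}

\subsection{Combining the ingredients}
\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $A_1$ and $A$ be as in Proposition \ref{prop:steady}, and let $L$ be a constant larger than the number of intervals in $\cT$. Let $C>(m+1)L$ be a large constant, and suppose that there are $r>C$ pairs as in the statement. After discarding the first pair, we have $N_i\ge Q^C$ for all $i$. From the remaining pairs we form $m+1$ disjoint groups, each consisting of $L$ consecutive pairs.

We go through the groups from the largest scales to the smallest. We start with the trivial factorisation, in which $G'=G$ and $\e,\gamma$ are the identity. It is an $(M,N)$-factorisation for every $N$, with some $Q\le M\le Q^{O(1)}$. If the current factorisation is $M^{-A}$-equidistributed at all $2L$ scales $N_i,N_i'$ of the current group, we stop. Otherwise, we apply Proposition \ref{prop:refine} at a scale where equidistribution fails, and pass to the next group. The new factorisation is valid at all scales of the later groups, because these are smaller.

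Each step lowers $\dim G'$, and equidistribution is automatic when $G'$ is trivial. So we stop at one of the $m+1$ groups. At that point $Q\le M\le Q^{O(1)}$, where the implicit constant does not depend on $C$.

If $C$ is large enough, then $N_i\ge M^{2A_1}$ for all $i$, and each interval of $\cT$ meets at most one of the $L$ intervals $[M^{-2A_1}N_i,M^{A_1}N_i']$ coming from this group. So one of these intervals is disjoint from $\cT$. For that index $i$, Proposition \ref{prop:steady} gives $|\rho(N_i)-\rho(N_i')|\le1/M\le1/Q$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:A}: the characterisation}\label{sec:A}

Let $f$ be as in Theorem \ref{thm:A}, and put
\[
t(\ell)=\ip{\log_2f(2^\ell)},\qquad k(\ell)=\ell-t(\ell).
\]
We have $t(0)=k(0)=0$. Since $f(N)\le f(2N)\le2f(N)$, when $\ell$ increases by $1$, one of $t(\ell)$ and $k(\ell)$ increases by $1$ and the other stays the same. Also, $k(\ell)\to\infty$, and $\nu_k$ is the number of $\ell$ with $k(\ell)=k$. Replacing $f(N)$ with $2^{-b}f(2^bN)$, where $b=\nu_0-1$, changes neither the order of magnitude of $f$ nor the numbers $\nu_k$ with $k\ge1$. So we may assume that $\nu_0=1$.

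\subsection{Sufficiency}
Given a sequence $\mu=(\mu_k)_{k\ge1}$ in $\NN_0$, put $S_k=\mu_1+\dots+\mu_k$, with $S_0=0$. Let $S_k^{(d)}$ be the same sum with the $d$ largest terms left out. Define the profile
\[
P(\mu)=\set{(k+t,t)}{k\in\NN,\ S_{k-1}<t\le S_k}.
\]
The pairs with a given value of $k$ form \emph{level} $k$. Thus level $k$ asks for $\mu_k$ consecutive dyadic blocks of density $2^{-k}$.

\begin{proposition}\label{prop:pauses}
Let $d\in\NN_0$ and $C\in\NN$. The class of profiles $P(\mu)$ such that $S_k^{(d)}\le Ck$ for all $k$ is uniformly realisable.
\end{proposition}

\begin{proof}
We use induction on $d$. If $d=0$, then $\ell\le(C+1)(\ell-t)$ on $P(\mu)$, and Proposition \ref{prop:power} applies. Let $d\ge1$.

Call level $k$ \emph{low} if $\max(\mu_1,\dots,\mu_k)\le k$. For a low level we have $S_k\le(C+d)k$, so the union of the low levels is again covered by Proposition \ref{prop:power}. Attach each of the other levels $k$ to the least index $i\le k$ at which $\max(\mu_1,\dots,\mu_k)$ is attained. The levels attached to $i$, if there are any, form an interval $i\le k\le i'$ with $i'<\mu_i$. Let $P_i$ be their union, and put $e_i=\ip{i/4}$.

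We claim that the profiles $P_i-(2e_i,0)$ are realised by sets $A_i$ from a uniform family which depends only on $d$ and $C$. The part coming from level $i$ is realised by the multiples of $q=2^{i-2e_i}$ in the interval $[2^{S_{i-1}+1}q,\,2^{S_i+1}q)$, which is a set of the form \eqref{eq:prog}. For the remaining levels, define
\[
\mu'_{k-2e_i}=\mu_k\quad(i<k\le i'),\qquad\mu'_j=0\quad\text{for all other }j.
\]
The part of $P_i-(2e_i,0)$ coming from these levels is $P(\mu')+(S_i,S_i)$. For $i<k\le i'$, the term $\mu_i$ is a largest one among $\mu_1,\dots,\mu_k$, and it does not appear in $\mu'$. Hence, with $j=k-2e_i\ge k/2$, the sums associated with $\mu'$ satisfy
\[
S'^{\,(d-1)}_j\le S_k^{(d)}\le Ck\le2Cj.
\]
For smaller $j$ the left-hand side vanishes, and for larger $j$ it no longer changes. So the inductive hypothesis applies to $\mu'$, with $d-1$ and $2C$ in place of $d$ and $C$. The claim now follows from \eqref{eq:shift} and Lemma \ref{lem:basic}.

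By \eqref{eq:shift}, the set $A_i^{(e_i)}$ realises $P_i$. Put $\lambda_i=(C+d+1)\mu_i$. For $(\ell,t)\in P_i$ we have
\[
\ell+1\le i'+1+S_{i'}\le\mu_i+d\mu_i+Ci'\le\lambda_i,
\]
so $(A_i,e_i,\lambda_i)$ is a piece. It remains to check \eqref{eq:overlap}. If $x\in\NN$ and $e_i\le x\le D\lambda_i$, then
\[
i\le7x\qquad\text{and}\qquad\mu_i\ge\frac{x}{D(C+d+1)}.
\]
Since $S^{(d)}_{7x}\le7Cx$, there are at most $d+7CD(C+d+1)$ such indices $i$. Proposition \ref{prop:glue} and Lemma \ref{lem:basic} finish the proof.
\end{proof}

\begin{proof}[Proof that \ref{it:A3} implies \ref{it:A1} and \ref{it:A2}]
Put $\mu_k=\nu_k-1$. Then $P(\mu)$ is the set of pairs $(\ell,t(\ell))$ with $t(\ell)>t(\ell-1)$. By Proposition \ref{prop:pauses}, it is realised by a GP set $A$. For $\bb a=\bb 1_{A\cup\{0\}}$ we have
\[
\pi(\bb a,1;2^{\ell+1})=1+2+\dots+2^{t(\ell)}=\Theta(f(2^\ell)).
\]
As $f$ is quasi-concave, it follows that $\pi(\bb a,1;N)=\Theta(f(N))$. The letter $1$ has frequency $0$, so $\Delta(\bb a;N)=\pi(\bb a,1;N)$.
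\end{proof}

\subsection{Necessity}
\begin{proof}[Proof that each of \ref{it:A1} and \ref{it:A2} implies \ref{it:A3}]
Let $\rho$ be the corresponding function from Theorem \ref{thm:C}, and let $C$ be the constant given there. Let $\ell_i$ be the least $\ell$ with $k(\ell)=i$, so that $\nu_i=\ell_{i+1}-\ell_i$. There are $b,i_0\in\NN$ such that $2^{-i-b}\le\rho(2^{\ell_i})\le2^{-i+b}$ for $i\ge i_0$. With $h=2b+2$, this gives
\begin{equation}\label{eq:drop}
\rho(2^{\ell_i})-\rho(2^{\ell_{i+h}})>2^{-i-b-1},\qquad i\ge i_0.
\end{equation}

Fix $k\in\NN$ and put $Q=2^{k+b+1}$. Let $i_1=i_0$, and let $i_{s+1}$ be the least $i$ with $\ell_i\ge\ell_{i_s+h}+C\log_2Q$. Apply Theorem \ref{thm:C} to the pairs $(2^{\ell_{i_s}},2^{\ell_{i_s+h}})$ with $i_s\le k$. In view of \eqref{eq:drop}, there are at most $C$ of them. For each $s$, the minimality of $i_{s+1}$ gives
\[
\sum_{i_s+h\le i<i_{s+1}-1}\nu_i=\ell_{i_{s+1}-1}-\ell_{i_s+h}<C\log_2Q,
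\]
and this sum misses only $h+1$ of the indices in $[i_s,i_{s+1})$. So after leaving out at most $i_0+C(h+1)$ of the terms $\nu_1,\dots,\nu_k$, the sum of the others is at most $C^2(k+b+1)$. Thus \ref{it:A3} holds for a sufficiently large $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
If $\lambda<1$, then $f(N)=O(N^{1-c})$ for some $c>0$, and Theorem \ref{thm:B} applies. If $f(N)=\Theta(N)$, take a constant word.

Conversely, suppose that $\pi(\bb a,x;N)=\Theta(f(N))$. Then $f(N)=O(N)$, so $\lambda\le1$. Assume that $\lambda=1$ and that $f(N)$ is not $\Theta(N)$. Then $\liminf_\ell f(2^\ell)/2^\ell=0$, and we may let $\ell_i$ be the least $\ell$ with $f(2^\ell)/2^\ell\le2^{-i}$. Since the ratio of consecutive terms of the sequence $f(2^\ell)/2^\ell$ tends to $1$, we have $f(2^{\ell_i})/2^{\ell_i}\sim2^{-i}$ and $\ell_{i+1}-\ell_i\to\infty$. In particular, \eqref{eq:drop} holds for suitable $b$, $h$ and $i_0$.

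Let $C$ be the constant from Theorem \ref{thm:C}. For large $k$, consider the $C+1$ pairs $(2^{\ell_i},2^{\ell_{i+h}})$ with $i=k,2k,\dots,(C+1)k$, and put $Q=2^{(C+1)k+b+1}$. As $k\to\infty$, we have $(\ell_{i+k}-\ell_{i+h})/k\to\infty$ uniformly in $i\ge k$. So for large $k$ these pairs satisfy the hypotheses of Theorem \ref{thm:C}, which is a contradiction.
\end{proof}

\subsection{Concluding remarks}
Two cases are not settled by our results. First, Theorem \ref{thm:B} needs a power saving, and Theorem \ref{thm:A} needs the density to be monotone. When both assumptions are dropped, Theorem \ref{thm:C} still gives a necessary condition, but we do not have a matching construction.

\begin{problem}
Characterise the growth rates among all non-decreasing functions $f$ with $f(2N)=O(f(N))$.
\end{problem}

Second, the codes constructed in Section \ref{sec:closure} are in general transcendental. This cannot be avoided. There are only countably many bracket words over $\{0,1\}$ with algebraic coefficients, so for all but countably many $\lambda\in(0,1)$ the rate $N^\lambda$ requires a transcendental coefficient. Hence restricting the coefficients does change the set of growth rates, a point raised in \cite[Sec.~8]{AK}. This argument says nothing about an individual exponent.

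\begin{question}
For which $\lambda\in(0,1)$ is $N^\lambda$ the growth rate of a bracket word with algebraic coefficients?
\end{question}

\appendix

\section{Nilpotent dynamics}\label{app:nil}

\subsection{Representation of GP sets}
Let $G$ be a connected, simply connected nilpotent Lie group, and let $\Gamma<G$ be discrete and cocompact. A subset of $G$ is \emph{semialgebraic} if it is so in Mal'cev coordinates. Changes of coordinates are polynomial, so the choice of basis does not matter.

\begin{theorem}[Bergelson--Leibman]\label{thm:BL}
For each GP set $E$ there are $G$ and $\Gamma$ as above, a polynomial sequence $g\colon\ZZ\to G$, and a bounded semialgebraic set $\Omega\subseteq G$, such that $E=\set{n\in\NN_0}{g(n)\in\Omega\Gamma}$.
\end{theorem}

\begin{proof}
Let $E$ be the zero set in $\NN_0$ of a GP map $h$, which we extend to $\ZZ$. The map $n\mapsto\frac12\braif{h(n)=0}$ is a GP map from $\ZZ$ to $[0,1)$ by \cite[Lem.~1.2]{BK18}. By \cite[Thm.~A$^*$]{BL}, restated as \cite[Thm.~A.1]{AK}, it is one of the Mal'cev coordinates of $g(n)\Gamma$ for suitable $G$, $\Gamma$ and $g$. Let $\Omega$ be the part of the fundamental cube on which this coordinate equals $\frac12$.
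\end{proof}

\subsection{Factorisations}
We follow the conventions of \cite{GT1}. By repeating terms of the lower central series, we obtain a filtration $G_\bullet$ with $g\in\poly(\ZZ,G_\bullet)$. Fix a Mal'cev basis $\cX$ adapted to it, with coordinate map $\psi\colon G\to\RR^m$. Then $\psi(\Gamma)=\ZZ^m$, the group law is polynomial with rational coefficients, and the coordinates of any sequence in $\poly(\ZZ,G_\bullet)$ are polynomials of bounded degree. Implicit constants may depend on $G$, $\Gamma$, $G_\bullet$ and $\cX$.

A sequence $(x_n)_{n=1}^N$ in a nilmanifold is \emph{totally $\delta$-equidistributed} if, for each Lipschitz function $F$ and each arithmetic progression in $\{1,\dots,N\}$ of length at least $\delta N$, the average of $F(x_n)$ over the progression differs from $\int F$ by at most $\delta\norm{F}_{\mathrm{Lip}}$.

\begin{definition}
Let $M\ge2$ be an integer such that $\cX$ is $M$-rational. An \emph{$(M,N)$-factorisation} of $g$ is a decomposition $g=\e g'\gamma$ in $\poly(\ZZ,G_\bullet)$ with the following properties.
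\begin{enumerate}
\item $\e$ is $(M,N)$-smooth: $d(\e(n),\mathrm{id})\le M$ and $d(\e(n),\e(n-1))\le M/N$ for $1\le n\le N$.
\item $g'$ takes values in a connected rational subgroup $G'$, and $G'/(G'\cap\Gamma)$ is equipped with a Mal'cev basis consisting of $M$-rational combinations of $\cX$.
\item $\gamma$ is $M$-rational, and $\gamma(n)\Gamma$ is periodic with period $q\le M$.
\end{enumerate}
The factorisation is \emph{$\delta$-equidistributed at scale $N'$} if $(g'(n)(G'\cap\Gamma))_{n=1}^{N'}$ is totally $\delta$-equidistributed in $G'/(G'\cap\Gamma)$.
\end{definition}

An $(M,N)$-factorisation is also an $(M,N')$-factorisation for each $N'\le N$. The coordinates of $\e(n)$ for $1\le n\le N$ are at most $M^{O(1)}$ in absolute value \cite[Lem.~A.4]{GT1}. The next statement is the inductive step in the proof of the factorisation theorem \cite[Thm.~1.19]{GT1}.

\begin{proposition}[{\cite[Prop.~9.2 and Sec.~10]{GT1}}]\label{prop:refine}
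Let $A\ge1$. If an $(M,N)$-factorisation of $g$ is not $M^{-A}$-equidistributed at scale $N$, then $g$ has an $(M',N)$-factorisation with $M\le M'\le M^{O_A(1)}$ in which $G'$ has smaller dimension.
\end{proposition}

Given a factorisation and $j\in[q]$, choose $\gamma_j\in\gamma(j)\Gamma$ with $\psi(\gamma_j)\in[0,1)^m$. Put
\[
H_j=\gamma_j^{-1}G'\gamma_j,\qquad\Lambda_j=H_j\cap\Gamma,\qquad g_j=\gamma_j^{-1}g'\gamma_j.
\]

\begin{proposition}[{\cite[Sec.~2, in particular the Claim]{GT2}}]\label{prop:conj}
The coordinates of $\gamma_j$ are rationals of height $M^{O(1)}$, and $H_j/\Lambda_j$ has a Mal'cev basis $Y_1,\dots,Y_{m'}$ consisting of $M^{O(1)}$-rational combinations of $\cX$. If the factorisation is $M^{-A}$-equidistributed at scale $N$, then $(g_j(n)\Lambda_j)_{n=1}^N$ is totally $M^{-cA+O(1)}$-equidistributed in $H_j/\Lambda_j$, where $c>0$ is a constant.
\end{proposition}

We use this in the following form.

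\begin{lemma}\label{lem:cubes}
Consider an $(M,N_0)$-factorisation of $g$ with period $q$, and put $m'=\dim G'$. There are maps $\phi_j\colon\RR^{m'}\to G$ for $j\in[q]$, and points $y(n)\in[0,1)^{m'}$, with the following properties.
\begin{enumerate}
\item The map $\psi\circ\phi_j$ is a polynomial of bounded degree with rational coefficients of height $M^{O(1)}$, and $g(n)\Gamma=\e(n)\phi_j(y(n))\Gamma$ for $n\equiv j\pmod q$.
\item Let $A_1\in\NN$ and $\eta=M^{-A_1}$, and let $A$ be sufficiently large in terms of $A_1$. Suppose that $N\ge M/\eta$ and that the factorisation is $M^{-A}$-equidistributed at scale $N$. Then, for each $j\in[q]$ and each cube $K\subseteq[0,1)^{m'}$ of side $\eta$,
\[
\abs{\set{1\le n\le N}{n\equiv j\!\!\pmod q,\ y(n)\in K}}\ge(1-O(\eta))\vol(K)\frac Nq.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi_j(y)=\gamma_j\exp(y_1Y_1)\cdots\exp(y_{m'}Y_{m'})$. For $n\equiv j\pmod q$, let $y(n)$ be the Mal'cev coordinates of $g_j(n)\Lambda_j$. Since $g(n)\Gamma=\e(n)\gamma_jg_j(n)\Gamma$, the first assertion follows from Proposition \ref{prop:conj}.

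For the second, take a function $\chi\colon\RR^{m'}\to[0,1]$ which vanishes outside $K$ and within distance $\eta^2$ of its boundary, is $O(\eta^{-2})$-Lipschitz, and has integral at least $(1-O(\eta))\vol(K)$. We regard it as a function on $H_j/\Lambda_j$. Mal'cev coordinates carry the Haar measure to the Lebesgue measure, and on the relevant region they distort distances by a factor of at most $M^{O(1)}$ \cite[Lem.~A.4]{GT1}. As the support of $\chi$ stays away from the boundary of the unit cube, we get $\norm{\chi}_{\mathrm{Lip}}\le(M/\eta)^{O(1)}$ on $H_j/\Lambda_j$.

The progression $\set{1\le n\le N}{n\equiv j\pmod q}$ has length $(1+O(\eta))N/q$, which is at least $N/(2M)$. If $A$ is large enough, Proposition \ref{prop:conj} shows that the average of $\chi(y(n))$ over this progression is at least $\int\chi-\eta\vol(K)$. This gives the required bound.
\end{proof}

\end{document}
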